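\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\ite}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\Sg}[2]{\Sigma #1{:}#2.\,}
\newcommand{\Pp}[2]{\Pi #1{:}#2.\,}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Lf}{\mathrm{Lf}}
\newcommand{\coe}{\mathsf{coe}}

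\title{University algebra is complete for high school identities\\
and incomplete for its own}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small\noindent
We settle Altenkirch's completeness conjecture for university algebra, a finite list of isomorphisms between dependent types proposed as an answer to Tarski's high school algebra problem. University algebra derives \emph{every} identity of the positive integers in $1$, $+$, $\times$ and exponentiation. For equations between dependent types, both the syntactic and the semantic half of the conjecture fail, and no recursively enumerable set of further axioms gives completeness.
\end{quotation}

\section{Introduction}

Tarski's high school algebra consists of the laws of a commutative semiring without zero, together with
\[
1^x=1,\qquad x^1=x,\qquad x^{y+z}=x^yx^z,\qquad (xy)^z=x^zy^z,\qquad (x^y)^z=x^{yz}.
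\]
It misses some true identities of the positive integers. Wilkie's example \cite{Wil00} is
\[
(A^x+B^x)^y\,(C^y+D^y)^x\;=\;(A^y+B^y)^x\,(C^x+D^x)^y,
\]
where $A=1+x$, $B=1+x+x^2$, $C=1+x^3$ and $D=1+x^2+x^4$. The gap has been studied from several sides:
\begin{itemize}
\item No finite set of true identities in the same language closes it \cite{Gur90}.
\item It can be closed with infinitely many new operations, namely polynomials that take positive values but may have negative coefficients \cite{Wil00}. These can be read as types once each variable is fixed to be a particular finite set \cite{Ili14}.
\item The missing identities found by Wilkie and Gurevi\v{c} come from isomorphisms of types \cite{FDB06}.
\end{itemize}
Altenkirch \cite{Alt08} proposed to close the gap with dependent types. His \defn{university algebra} is a finite list of isomorphisms for $\one$, $\two$, $\Sigma$ and $\Pi$. One of them is the type-theoretic axiom of choice, which commutes a sum out from under an exponent:
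\[
(Y+Z)^X\quad\simeq\quad\Sg{c}{\two^X}\Pp{x}{X}\ite{cx}{Y}{Z}.
\]
With it he derived Wilkie's identity, and he conjectured that university algebra is complete for finite sets. The conjecture is restated as open in \cite{Alt26}, and split into a \emph{semantic} half (equinumerous types are definably isomorphic) and a \emph{syntactic} half (definable isomorphisms are derivable). That paper treats the analogue of the syntactic half for non-dependent function types.

We prove that the conjecture holds for all the equations Tarski asked about, and that both halves fail for equations between dependent types.

One of our tools, a notion of net, is modelled on the proof nets of Hughes and van Glabbeek for multiplicative-additive linear logic \cite{HvG05,GH16}. Such a net records one \emph{linking} of leaves for each \emph{resolution} of the additive choices in a proof. In \cite{GH16} the net is shown to determine the proof up to rule commutation, by commuting the same rule to the root of two proofs and continuing above it. To derive an identity, we likewise commute the same choices to the root of its two sides, and link the leaves that remain. The obstacle is that exponents of equal value have to be identified along isomorphisms that need not fit together: a cycle of identifications may be a nontrivial automorphism. Nets show that these automorphisms lie in a finite group, and this turns out to be enough. To refute the syntactic half we again track leaves through a derivation, and exhibit a definable isomorphism that no linking describes.

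\section{University algebra}\label{sec-ua}

We fix the following presentation of the system. Types are built from \defn{atoms} $X,Y,\ldots$, the unit type $\one$ and the type $\two$ of Booleans, by $\Sg{x}{A}B$, $\Pp{x}{A}B$ and conditionals $\ite{t}{A}{B}$, where $t$ is a term of type $\two$. There is no empty type and no identity type. Terms are those of Martin-L\"of type theory, with dependent elimination for $\two$.

\defn{Equality} $\equiv$ of terms and of types is the congruence generated by the $\beta$- and $\eta$-laws for $\one$, $\Sigma$ and $\Pi$, the computation rules for conditionals, and reasoning \defn{by cases}: an equation holds if it holds under each of the assumptions $t\equiv\true$ and $t\equiv\false$, and every equation holds if $\true\equiv\false$. This theory is recursively enumerable. It has the standard interpretation in sets, and in any category of presheaves \cite{Hof97}.

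Write $A\times B$ and $B^A$ for non-dependent $\Sigma$ and $\Pi$, and put
\[
A+B=\Sg{b}{\two}\ite{b}{A}{B},\qquad\qquad [t]A=\ite{t}{A}{\one}.
\]
A type is \defn{simple} if it is built from atoms and $\one$ by $+$, $\times$ and powers. Thus simple types are the expressions of high school algebra.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{rcl@{\qquad}l}
A+B&\simeq&B+A&\textsf{comm}\\
A+(B+C)&\simeq&(A+B)+C&\textsf{assoc}\\
\Sg{x}{A}\one&\simeq&A&\textsf{unit}\\
\Pp{x}{A}\one&\simeq&\one&\textsf{unit}\\
\Sg{x}{\one}B(x)&\simeq&B(\star)&\textsf{unit}\\
\Pp{x}{\one}B(x)&\simeq&B(\star)&\textsf{unit}\\
\Sg{x}{A}\Sg{y}{B(x)}C(x,y)&\simeq&\Sg{(x,y)}{(\Sg{x}{A}B(x))}C(x,y)&\textsf{pair}\\
\Pp{x}{A}\Pp{y}{B(x)}C(x,y)&\simeq&\Pp{(x,y)}{(\Sg{x}{A}B(x))}C(x,y)&\textsf{curry}\\
\Pp{b}{\two}B(b)&\simeq&B(\true)\times B(\false)&\textsf{split}\\
\Pp{x}{A}\Sg{y}{B(x)}C(x,y)&\simeq&\Sg{f}{(\Pp{x}{A}B(x))}\Pp{x}{A}C(x,fx)&\textsf{choice}
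\end{array}
\]
\caption{\label{tab-ua}The basic isomorphisms of university algebra, after \cite{Alt08}. Each may be used in any context, and has the evident meaning.}
\vspace{1.5ex}\hrule
\end{table}

A \defn{definable isomorphism} is a term with an inverse up to $\equiv$. A \defn{derivation} $\delta:A\simeq B$ in a context $\Gamma$ is defined together with its \defn{meaning}, a definable isomorphism also written $\delta$. Derivations are generated from Table~\ref{tab-ua} and the identities between equal types, by inverse, composition and congruence:
\begin{itemize}
\item From $\alpha:A\simeq A'$, and $\beta:B(x)\simeq B'(\alpha x)$ in context $\Gamma,x{:}A$, infer
\[
\Sg{x}{A}B(x)\simeq\Sg{x'}{A'}B'(x')\qquad\text{and}\qquad\Pp{x}{A}B(x)\simeq\Pp{x'}{A'}B'(x').
\]
When $\beta$ is an identity we call this \defn{reindexing} along $\alpha$.
\item From $A\simeq A'$ and $B\simeq B'$ infer $(\ite{t}{A}{B})\simeq(\ite{t}{A'}{B'})$.
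\end{itemize}
The high school laws are derivable, with their usual meanings. For example, $\two\simeq\one+\one$ and \textsf{comm} give negation on $\two$, and reindexing \textsf{split} along negation gives commutativity of $\times$. Distributivity comes from \textsf{pair}.

We identify a nonempty finite set $K$ with the type $\one+\cdots+\one$ of that size. Given a term $t:K$ and types $A_k$ for $k\in K$, nested conditionals define the type $A_t$ \defn{selected} by $t$. Derivations $A_k\simeq B_k$ yield $A_t\simeq B_t$. Selection commutes with the type formers, by cases, and \textsf{pair} gives $\Sg{k}{K}A_k\simeq A_1+\cdots+A_{|K|}$.

\section{Completeness and incompleteness}

An equation $A=B$ between closed types is \defn{valid} if $A$ and $B$ have the same cardinality whenever the atoms are interpreted as nonempty finite sets. It is \defn{definable} if there is a definable isomorphism from $A$ to $B$, and \defn{derivable} if there is a derivation. Clearly
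\[
\text{derivable}\quad\Longrightarrow\quad\text{definable}\quad\Longrightarrow\quad\text{valid}.
\]
The syntactic and semantic halves of the conjecture are the converses of these two implications.

\begin{theorem}[Completeness]\label{thm-complete}
An equation between simple types is valid if and only if it is derivable.
\end{theorem}

\begin{theorem}[Syntactic incompleteness]\label{thm-syn}
There is a type $B$ for which the equation $(Y+\one)^{X\times X}=B$ is definable but not derivable.
\end{theorem}

\begin{theorem}[Semantic incompleteness]\label{thm-sem}
The set of valid equations is $\Pi^0_1$-complete, already with one atom. Hence some valid equation is not definable, and no sound recursively enumerable system proves all valid equations.
\end{theorem}

\noindent
By Theorem~\ref{thm-syn}, Theorem~\ref{thm-complete} fails as soon as one side may be dependent. The next three sections prove Theorem~\ref{thm-complete}. Sections~\ref{sec-syn} and~\ref{sec-sem} can be read independently of them.

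\section{Normal types and their layers}

Fix atoms $X_1,\ldots,X_n$. The \defn{value} $\val{A}$ of a simple type is the positive analytic function of $(x_1,\ldots,x_n)\in(0,\infty)^n$ that it denotes. If $A=B$ is valid then $\val A=\val B$. This follows one variable at a time: an analytic function on $(0,\infty)$ that is definable in the real exponential field and has infinitely many zeros vanishes identically, by o-minimality \cite{Wil96}.

Monomials and normal types are defined together. A \defn{monomial} is a product whose factors are $\one$, atoms, or powers $S^E$ with $S$ normal and $E$ a monomial of value $\neq 1$. A \defn{normal type} is a sum of one or more monomials.

Values are at least $1$ on $[1,\infty)^n$. So a product has value $1$ only if its factors do, and $S^E$ has value $1$ only if $S$ is a single monomial of value $1$. By induction, the high school laws reduce every monomial of value $1$ to $\one$. It follows that they reduce every simple type to a normal one: expand $S^{E_1+\cdots+E_k}$ as a product, replace $S^{E_i}$ by $S$ if $\val{E_i}=1$, and multiply out.

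Let $\MM$ be the multiplicative monoid of values of monomials. Its only invertible element is $1$. Let $\UU$ be the group generated by $\MM$, and $\GG$ the group generated by all values. The following two lemmas are a variant of Wilkie's analysis of exponential terms \cite{Wil00}; see also \cite{Mac81}. We prove them in the Appendix.

\begin{lemma}\label{lem-lin}
The elements of\/ $\UU$ are linearly independent over $\RR$.
\end{lemma}

\noindent
Fix a total order on the torsion-free abelian group $\UU$, compatible with multiplication. By Lemma~\ref{lem-lin}, a sum $s$ of elements of $\MM$ has a well-defined largest summand $\ell(s)$. The map $\ell$ extends to a homomorphism $\GG\to\UU$ that is the identity on $\UU$. Let $\TT$ be its kernel.

\begin{lemma}\label{lem-log}
If $q_1,\ldots,q_r\in\TT$ are multiplicatively independent, then $\log x_1,\ldots,\log x_n,\log q_1,\ldots,\log q_r$ are linearly independent over the ring $\QQ[\UU]$.
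\end{lemma}

\noindent
The finite set $\lev(A)\subseteq\MM$ of \defn{levels} of a normal type is $\{1\}$ for $\one$ and for atoms, is the union over the arguments for sums and products, and is $\{1\}\cup\val E\cdot\lev(S)$ for $S^E$.

\begin{lemma}\label{lem-layers}
The value of a normal type $A$ is uniquely a finite product
\[
\val A=\prod_{m\in\MM}A[m]^m
\]
whose \defn{layers} $A[m]$ lie in the group generated by $x_1,\ldots,x_n$ and $\TT$. Moreover:
\begin{enumerate}
\item[(a)] $A[m]=1$ unless $m\in\lev(A)$.
\item[(b)] Multiplying values multiplies their layers. The power $S^E$ has layer $S[m]$ at $\val E m$, and layer $1$ elsewhere.
\item[(c)] If $A$ is a monomial, then $A[1]$ is the product of the atoms among its factors.
\item[(d)] $\val A/A[1]\in\UU$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the product by induction. An atom is its own layer at $1$. Products and powers are treated as (b) prescribes, and this gives (c), since $\val E m\neq1$. A sum $S$ has a summand $M$ of value $\ell(\val S)$, so $\val S=t\val M$ with $t\in\TT$. Take the layers of $M$ and multiply the layer at $1$ by $t$. Then (a) and (d) hold as well.

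For uniqueness, suppose $\prod_m b_m^m=1$. The $\TT$-parts of the $b_m$ generate a free abelian group, say with basis $q_1,\ldots,q_r$. Write each $b_m$ as a product of integer powers of the $x_i$ and $q_k$, and take logarithms. By Lemma~\ref{lem-log} the coefficient of each logarithm is zero, so by Lemma~\ref{lem-lin} all the integer exponents are zero.
\end{proof}

\section{Nets}\label{sec-nets}

An \defn{index category} $\cat$ consists of a set of simple types, containing $\one$ and closed under $\times$, and of \emph{finitely many} maps between any two of them. Maps are closed terms modulo $\equiv$. They must include the identities, the product projections and the maps to $\one$, and be closed under composition and pairing. A simple type is \defn{over} $\cat$ if it is built from atoms and $\one$ by $+$, $\times$ and powers $A^E$ with $E$ in $\cat$.

A \defn{leaf} of such a type $A$ is an occurrence, outside all exponents, of an atom or of the $\two$ that \defn{tags} a sum. The \defn{arity} $D_v$ of a leaf $v$ is the product of the exponents of the powers enclosing it, an object of $\cat$. For $a:A$ and $d:D_v$, the \defn{reading} $a_v(d)$ is the term that follows the path from the root of $A$ to $v$, projecting from pairs and applying functions to the components of $d$. It returns what it finds at $v$, or $\bot$ if some sum on the way takes the other branch. Its type is $X+\one$ for an atom $X$, and $\two+\one$ for a tag.

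For $E$ in $\cat$, a \defn{probe} of $A$ over $E$ is a pair $(v,e)$ of a leaf and a map $e:E\to D_v$ of $\cat$. Its \defn{outcome} at $(a,i):A\times E$ is $a_v(ei)$. There are finitely many probes over $E$. A \defn{resolution} of $A$ over $E$ specifies, for each probe, whether its outcome is $\bot$, and, for each probe of a tag, the outcome itself. The resolution of $(a,i)$ is computed by a term.

A \defn{net} from $A$ to $B$ assigns a \defn{link} to each leaf $w$ of $B$ and each resolution of $A$ over $D_w$. A link is a constant $\true$, $\false$ or $\bot$, or a probe of $A$ over $D_w$, of the type appropriate to $w$. A term $f:A\to B$ \defn{has} this net if $(fa)_w(d)$ equals the constant, or the outcome at $(a,d)$ of the probe, selected by the resolution of $(a,d)$.

\begin{lemma}\label{lem-nets}
Two terms with the same net are equal. The types over $\cat$, with the terms that have a net, form an index category $\cat'$.
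\end{lemma}
\begin{proof}
For the first claim it suffices to show, in any context and under any Boolean assumptions, that $b,b':B$ are equal if $b_w(d)\equiv b'_w(d)$ for each leaf $w$ and a fresh variable $d$. Use induction on $B$. Atoms, $\one$ and products are immediate. For a power, apply $b$ and $b'$ to a fresh variable. For a sum, the tags are equal, and by cases we pass to one summand.

There are finitely many nets from $A$ to $B$, hence finitely many maps. Identities, projections, maps to $\one$ and pairings evidently have nets. For composition, let $f:A\to B$ and $g:B\to C$ have nets, and let $(v,e)$ be a probe of $B$ over $E$. Its outcome at $(fa,i)$ is given by a link of $f$, selected by the resolution of $(a,ei)$. A probe $(u,e')$ at $(a,ei)$ is the probe $(u,e'e)$ at $(a,i)$. So the resolution of $(a,i)$ determines a link for every probe of $B$ over $E$, and with them the resolution of $(fa,i)$. Substituting these links into those of $g$ gives a net for $gf$.
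\end{proof}

\section{Proof of the completeness theorem}\label{sec-complete}

An isomorphism of an index category $\cat$ is \defn{good} if it is the meaning of a derivation. Good isomorphisms are closed under inverse, composition and product, and include the associativity and unit isomorphisms for $\times$. Call $\cat$ \defn{complete} if any two normal types in $\cat$ with the same value are related by a good isomorphism.

\begin{proposition}\label{prop-step}
If $\cat$ is complete, then so is $\cat'$.
\end{proposition}

\noindent
Theorem~\ref{thm-complete} follows. The products of copies of $\one$ form a complete index category $\cat_0$, with one map between any two objects. The objects of $\cat_0,\cat_0',\cat_0'',\ldots$ form an increasing sequence that exhausts the simple types. So normal types with the same value are derivably isomorphic, and every simple type reduces to a normal one.

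To prove the proposition, fix a complete $\cat$. In the rest of this section, levels $l,m,m',\ldots$ range over the monoid of values of monomials in $\cat$, and divisibility refers to this monoid. Choose a monomial $E_m$ in $\cat$ of each value $m$, with $E_1=\one$. Let $G_m$ be the group of good automorphisms of $E_m$. It is finite.

A \defn{descent} $E_{mm'}\to E_m$ is the first component of a good isomorphism $E_{mm'}\to E_m\times E_{m'}$. Descents exist and are closed under composition, because $\cat$ is complete. Any two descents $E_l\to E_m$ differ by precomposition with an element of $G_l$. The descents $E_m\to E_m$ are the elements of $G_m$.

\paragraph{Tables.}
The choices already commuted to the root will form a context $\Theta$ of \defn{controls}. A control is a variable
\[
c:\Pp{i}{E_m}\{1,\ldots,n(i)\},
\]
where $n(i)$ is selected by finitely many values $c'(ei)$ of earlier controls $c'$, with $e$ in $\cat$. We read the values of $c$ in the fixed set $K_c=\{1,\ldots,\max n\}$.

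A \defn{resolution of $\Theta$ at level $m$} assigns an element of $K_c$ to each pair $(c,e)$, where $c$ is a control and $e$ is a map of $\cat$ from $E_m$ to the domain of $c$. These resolutions form a nonempty finite set $R_m$. For $i:E_m$ let $r(i):R_m$ be the term that assigns $c(ei)$ to $(c,e)$. A map $u:E_l\to E_m$ of $\cat$ acts on resolutions by $(u\rho)(c,e)=\rho(c,eu)$, and
\begin{equation}\label{eq-natural}
r(ui)\equiv u\,r(i).
\end{equation}
In particular $G_m$ acts on $R_m$.

Let $L$ be a finite set of levels. A \defn{table} $P$ on $\Theta$ and $L$ has an \defn{entry} $P_{m,\rho}$ for each $m\in L$ and $\rho\in R_m$. The entry is a normal type over $\cat$ with $m\cdot\lev(P_{m,\rho})\subseteq L$. Products of entries are tacitly multiplied out. The table stands for the type
\[
\langle P\rangle\;=\;\prod_{m\in L}\big(\Pp{i}{E_m}P_{m,r(i)}\big)
\]
in context $\Theta$.

\paragraph{Weights.}
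Let $O\subseteq R_l$ be an orbit of $G_l$, let $m$ divide $l$, and let $p:E_l\to E_m$ be a descent. For $\rho\in R_m$ let $\nu(O,\rho)$ be the number of $\sigma\in O$ with $p\sigma=\rho$. This number does not depend on $p$, since $G_l$ permutes $O$. As descents compose, we get
\begin{align}
\nu(O,g\rho)&=\nu(O,\rho)&&\text{for }g\in G_m,\label{eq-orbit}\\
\nu(O,\rho)&=\sum_{\tau\,:\,p\tau=\rho}\nu(O,\tau)&&\text{for a descent }p:E_{mm'}\to E_m\text{ with }mm'\text{ dividing }l.\label{eq-tower}
\end{align}
The \defn{weight} of $P$ at $O$ is
\begin{equation}\label{eq-weight}
w_P(O)\;=\;\prod_{m}\;\prod_{\rho\in R_m}P_{m,\rho}[l/m]^{\,\nu(O,\rho)}
\;=\;\prod_{m}\;\prod_{\sigma\in O}P_{m,p_m\sigma}[l/m],
\end{equation}
where $m$ ranges over the divisors of $l$ in $L$, and $p_m:E_l\to E_m$ is any descent. Two tables on the same $\Theta$ and $L$ are \defn{balanced} if their weights agree at every orbit of every level.

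\begin{lemma}\label{lem-balanced}
If $P$ and $Q$ are balanced, then $\langle P\rangle\simeq\langle Q\rangle$ is derivable in context $\Theta$.
\end{lemma}
\begin{proof}
By induction on $|L|$. If $L$ is empty, both types are $\one$. Otherwise let $m\in L$ be minimal under divisibility. We remove level $m$ in four steps.
\begin{itemize}
\item \emph{Gather each orbit at one resolution.}
Choose a representative in each orbit of $R_m$. By the laws for products,
\[
\Pp{i}{E_m}P_{m,r(i)}\;\simeq\;\prod_{\rho\in R_m}\big(\Pp{i}{E_m}[r(i)=\rho]\,P_{m,\rho}\big).
\]
Write $\rho=g\rho_0$ with $\rho_0$ a representative and $g\in G_m$, and reindex the factor of $\rho$ along $g$. By (\ref{eq-natural}) its condition becomes $r(i)=\rho_0$. Merge the factors again. The entry at a representative is now the product of the old entries over its orbit, and the other entries at level $m$ are $\one$. By (\ref{eq-orbit}) the weights are unchanged. Do the same for $Q$, with the same representatives.

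Since $m$ is minimal, the weight at an orbit of $R_m$ is now the layer at $1$ of the entry at its representative. Hence
\begin{equation}\label{eq-first}
P_{m,\rho}[1]=Q_{m,\rho}[1]\qquad\text{for all }\rho\in R_m.
\end{equation}

\item \emph{Commute the same choice to the root of both sides.}
By (\ref{eq-first}) and Lemma~\ref{lem-layers}(d), the ratio $u_\rho=\val{P_{m,\rho}}/\val{Q_{m,\rho}}$ lies in $\UU$. By Lemma~\ref{lem-lin} the two entries therefore have the same number $n_\rho$ of summands. After reordering and rebracketing,
\[
P_{m,\rho}=\sum_{k=1}^{n_\rho}M_{\rho,k},\qquad
Q_{m,\rho}=\sum_{k=1}^{n_\rho}N_{\rho,k},\qquad
\val{M_{\rho,k}}=u_\rho\,\val{N_{\rho,k}}.
\]
Put $C=\Pp{i}{E_m}\{1,\ldots,n_{r(i)}\}$. Then \textsf{choice} gives
\[
\Pp{i}{E_m}P_{m,r(i)}\;\simeq\;\Sg{c}{C}\Pp{i}{E_m}M_{r(i),ci}\,,
\]
and similarly for $Q$, with the same $C$. By \textsf{pair}, $\langle P\rangle\simeq\Sg{c}{C}\langle P'\rangle$ and $\langle Q\rangle\simeq\Sg{c}{C}\langle Q'\rangle$ for the following tables on $\Theta,c$. Let $\rho'$ be a resolution of $\Theta,c$, with restriction $\rho$ to $\Theta$. At level $m$ its entries are $M_{\rho,k}$ and $N_{\rho,k}$, where $k=\min(\rho'(c,\mathrm{id}),n_\rho)$. At the other levels they are the old entries at $\rho$. By congruence it suffices to derive $\langle P'\rangle\simeq\langle Q'\rangle$.

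At every level, the ratio of the values of the new entries at $\rho'$ is that of the old entries at $\rho$. Restriction commutes with the maps of $\cat$. So it sends each orbit $O'$ onto an orbit $O$, with fibres of one size $s$. The second form of (\ref{eq-weight}) gives
\[
w_{P'}(O')/w_{Q'}(O')=\big(w_P(O)/w_Q(O)\big)^s=1.
\]
Thus $P'$ and $Q'$ are balanced, and they satisfy (\ref{eq-first}). We drop the primes. All entries at level $m$ are now monomials.

\item \emph{Link the atoms.}
By (\ref{eq-first}) and Lemma~\ref{lem-layers}(c), $P_{m,\rho}$ and $Q_{m,\rho}$ have the same atoms among their factors, with multiplicities. Let $Z_\rho$ be the product of these atoms. Split the common factor $\Pp{i}{E_m}Z_{r(i)}$ off both types, and set it aside by congruence. Ratios of entries do not change, so the tables remain balanced.

\item \emph{Move the powers to higher levels.}
Let $S^E$ be a factor of the entry at $\rho\in R_m$ in either table, and let $m'=\val E$. Choose a good isomorphism $E_{mm'}\to E_m\times E$. Its first component $p$ is a descent. Using $\one\simeq\one^E$, \textsf{curry}, reindexing and (\ref{eq-natural}),
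\[
\Pp{i}{E_m}[r(i)=\rho]\,S^E\;\simeq\;\Pp{j}{E_{mm'}}[p\,r(j)=\rho]\,S.
\]
So we may delete this factor, and multiply by $S$ the entry at each $\tau\in R_{mm'}$ with $p\tau=\rho$. By Lemma~\ref{lem-layers}(a,b), the deleted factor contributed only to weights at orbits $O$ of levels $mm'm''$, and its contribution was $S[m'']^{\nu(O,\rho)}$. By (\ref{eq-tower}) the new factors contribute the same. Repeat this for all powers at level $m$.
\end{itemize}
All entries at level $m$ are now $\one$, and we delete them. For an entry $A$ at a level $l\neq m$ we still have $l\cdot\lev(A)\subseteq L$, and this set does not contain $m$, by minimality. We are left with balanced tables on $L\setminus\{m\}$, and the induction hypothesis applies.
\end{proof}

Now let $A$ and $B$ be normal types over $\cat$ with the same value. Take $\Theta$ empty, so that each $R_m$ is a singleton, and take $L=\lev(A)\cup\lev(B)$. Let $P$ and $Q$ have entries $A$ and $B$ at level $1$, and $\one$ elsewhere. Their weights at level $l$ are $A[l]$ and $B[l]$, which agree by Lemma~\ref{lem-layers}. So we obtain a derivation
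\[
\delta:A\simeq\langle P\rangle\simeq\langle Q\rangle\simeq B.
\]
The next lemma shows that $\delta$ is a good isomorphism of $\cat'$, and so completes the proof of Proposition~\ref{prop-step}.

\begin{lemma}
Both $\delta$ and its inverse have nets.
\end{lemma}
\begin{proof}
With the induction unfolded, $\delta$ is a sequence of moves between closed types that we call \defn{stages}. A stage is an iterated $\Sigma$-type of \defn{components} $\Pp{i}{E}F_{s(i)}$. Here $E$ is in $\cat$, the $F_k$ are simple types over $\cat$, and the selector $s(i)$ is a function of finitely many values $c(ei)$, with $c$ an earlier control and $e$ in $\cat$. The controls are themselves components.

Give such a component one leaf for each leaf $v$ of each $F_k$, of arity $E\times D_v$. The reading of an element $t$ at $(i,d)$ is $(ti)_v(d)$ if $s(i)=k$, and $\bot$ otherwise. Probes, resolutions and nets now make sense for stages, and nets compose exactly as in Lemma~\ref{lem-nets}. The value of a control at a point is determined by the readings of its tags there (it is $1$ if they are all $\bot$). Hence each selector is determined by the resolution of the stage. It remains to check that every move has a net in both directions.
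\begin{itemize}
\item Splitting, merging and reordering components, inserting or deleting trivial ones, \textsf{curry}, and passing between $A$ and $\Pp{i}{\one}A$ keep the leaves and their readings, up to associativity and unit isomorphisms of arities.
\item Reindexing along a good isomorphism precomposes readings with a map of $\cat$.
\item In our use of \textsf{choice}, the tags of the sum become the tags of the new control, and the leaves of the summands become those of the remaining component. All readings are kept.
\item The other moves apply semiring laws or $\one\simeq\one^E$ to the types $F_k$, outside all powers, or describe the same selection by a different selector. Fix the selectors at $i$, and the outcomes at $i$ of the tags outside all powers. Then each reading at $(i,d)$ on one side is a constant or a single reading at $(i,d)$ on the other. The data we fixed are determined by the resolution at $(i,d)$, since projections belong to $\cat$.\qedhere
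\end{itemize}
\end{proof}

\section{Proof of the syntactic incompleteness theorem}\label{sec-syn}

Let $F=\two^{X\times X}$, and define $\varphi:F\to F$ by
\[
(\varphi f)(x,y)=f(x,y)\oplus f(x,x)\oplus f(y,y),
\]
where $\oplus$ is exclusive or. It leaves the diagonal of $f$ unchanged, so $\varphi(\varphi f)\equiv f$. Put
\[
A=\Sg{f}{F}\Pp{z}{X\times X}[fz]\,Y,\qquad\qquad
B=\Sg{f}{F}\Pp{z}{X\times X}[\varphi fz]\,Y.
\]
Then $(Y+\one)^{X\times X}\simeq A$ by \textsf{choice}, and $(f,h)\mapsto(\varphi f,h)$ is a definable isomorphism from $A$ to $B$. We show that there is no derivation $A\simeq B$. The main step is that every derivation $F\simeq F$ has a linking.

For that step we consider types whose only atom is $X$, and interpret $X$ as a two-element set. As an auxiliary language we use the type theory extended with an empty type $\zero$ and a constant of type $X$. A function is \defn{expressible} if it is denoted by a term of this language.

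Thanks to the constant, every type of university algebra has an expressible \defn{default} element. Every such type $C(\gamma)$, depending on a list $\gamma$ of variables, also has a \defn{coercion} $\coe_{\gamma,\gamma'}:C(\gamma)\to C(\gamma')$ with $\coe_{\gamma,\gamma}\equiv\mathrm{id}$. It is defined by induction on $C$. For $\one$, $\two$ and $X$ it is the identity. For $\Sigma$, coerce the two components in turn. For $\Pi$, coerce the argument backwards and the result forwards. For a conditional, use the coercion of the branch if $\gamma$ and $\gamma'$ select the same one, and the default otherwise.

We now count one leaf for each choice of arguments. The leaves of a type then form a type of the auxiliary language:
\begin{gather*}
\Lf(\one)=\zero,\qquad\Lf(\two)=\Lf(X)=\one,\qquad
\Lf(\ite{t}{C}{D})=\ite{t}{\Lf(C)}{\Lf(D)},\\
\Lf(\Pp{x}{C}D)=\Sg{x}{C}\Lf(D),\qquad\qquad
\Lf(\Sg{x}{C}D)=\Lf(C)+\Sg{x}{C}\Lf(D).
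\end{gather*}
In the interpretation, each element has a reading at each leaf. An element of $\two$ or $X$ reads as itself. A function $f$ reads at $(x,v)$ as $fx$ does at $v$. A pair $(c,d)$ reads at a leaf of $C$ as $c$ does. At $(x,v)$ it reads as $d$ does at $v$ if $x=c$, and as $\bot$ otherwise. Leaves and readings commute with substitution and respect each rule generating $\equiv$. All types of university algebra denote nonempty sets, so such a type has no leaves at an environment exactly when it denotes a singleton there.

Let $S$ be a set of environments for $\Gamma$. A type $C$ in context $\Gamma$ is \defn{connected} over $S$ if every expressible Boolean function of $\gamma$ and $v:\Lf(C)$ is constant on the pairs $(\gamma,v)$ with $\gamma\in S$. A \defn{linking} for $\delta:C\simeq C'$ over $S$ is a pair of expressible partial maps $\Lf(C)\to\Lf(C')+\one$ and $\Lf(C')\to\Lf(C)+\one$ such that, at each $\gamma\in S$,
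\begin{itemize}
\item they are total and mutually inverse, and
\item two elements $c,c'$ have the same reading at a leaf if and only if $\delta c,\delta c'$ have the same reading at its partner.
\end{itemize}
If there is a linking and one side is connected, then so is the other.

\begin{lemma}\label{lem-linking}
If one side of a derivation is connected over $S$, then the derivation has a linking over $S$.
\end{lemma}
\begin{proof}
By induction on the derivation, for all $S$. Identities and inverses are immediate. For a composite, the linking of one part shows that the middle type is connected, and we compose the two linkings.
\begin{itemize}
\item Cases \textsf{comm}, \textsf{unit}, \textsf{pair} and \textsf{curry}. The evident correspondence of leaves is a linking over any $S$.

\item Case \textsf{assoc}. At every environment each side has leaves for two tags, which an expressible function tells apart. So $S$ is empty.

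\item Case \textsf{choice}, for $\Pp{x}{C}\Sg{y}{D(x)}H(x,y)$. On each side the leaves are of two expressibly distinguishable kinds: those from $D$ and those from $H$. The first kind is the same on both sides. For the second kind there are expressible maps
\[
(x,y,v)\mapsto(\lambda x'.\,\coe_{x,x'}\,y,\;x,\;v)\qquad\text{and}\qquad(f,x,v)\mapsto(x,fx,v).
\]
So each kind occurs over $S$ on the left exactly when it does on the right. By connectedness at most one kind occurs. If the second kind does not occur, link each leaf with itself. If it does, every $D(x)$ is a singleton over $S$. Then the two displayed maps are mutually inverse there, and preserve readings.

\item Case \textsf{split}, for $\Pp{b}{\two}D(b)$. Argue in the same way, with the leaves from $D(\true)$ and those from $D(\false)$ as the two kinds. On the right, a leaf of the second kind carries an element of $D(\true)$, for which we use the default.

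\item Congruence for conditionals. Divide $S$ according to the value of the condition. On the connected side, each branch is connected over its part of $S$. Join the two linkings by cases.

\item Congruence for $\Pi$, from $\alpha:C\simeq C'$ and $\beta:D(x)\simeq D'(\alpha x)$. As $\alpha$ has a definable inverse, one side of $\beta$ is connected over $\{(\gamma,x):\gamma\in S\}$. If its linking pairs $v$ with $v'$, link $(x,v)$ with $(\alpha x,v')$.

\item Congruence for $\Sigma$, from the same premises. On the connected side, one of the two summands of $\Lf$ is empty throughout $S$. If it is the first, then $C$ and $C'$ are singletons over $S$, and we proceed as for $\Pi$. If it is the second, then all $D(x)$ and $D'(x')$ are singletons over $S$. In that case one side of $\alpha$ is connected, and its linking serves.\qedhere
\end{itemize}
\end{proof}

Below we twice interpret the theory in functors from a finite poset to sets. In such a model, evaluation at a maximal element preserves the interpretation of all types and terms.

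\begin{lemma}\label{lem-isometry}
When $X$ has two elements, every derivation $F\simeq F$ whose only atom is $X$ preserves Hamming distance.
\end{lemma}
\begin{proof}
The leaves of $F$ are the elements of $X\times X$. By Lemma~\ref{lem-linking} it suffices to show that $F$ is connected over the empty environment. Treating the constant as a variable, we must show that a Boolean term in three variables of type $X$ has the same value at any two triples. Take the poset with a least element and two maximal elements. Interpret $X$ by a three-element set at the least element, mapped to one of the triples at each maximal element. The variables denote three global elements of $X$, so the term denotes a global element of $\two$. This has the same value at both maximal elements.
\end{proof}

Now suppose that $\delta:A\simeq B$ is a derivation. We may replace any atoms other than $X$ and $Y$ by $\one$. If we also replace $Y$ by $\one$, both sides reduce to $F$ by \textsf{unit}, and we get a derivation $\psi:F\simeq F$.

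Interpret $\delta$ in the category whose objects are functions between sets. Let $X$ be the identity on a two-element set, and $Y$ the function from a two-element set to a singleton. Write $|f|$ for the number of points at which $f$ is true. Then $A$ and $B$ denote functions onto the set $F$, whose fibres over $f$ have $2^{|f|}$ and $2^{|\varphi f|}$ elements. The derivation $\delta$ denotes an isomorphism between them, which is $\psi$ on codomains. Therefore
\[
|\varphi\psi f|=|f|\qquad\text{for all }f.
\]
It follows that $\psi$ fixes the constantly false function. By Lemma~\ref{lem-isometry}, $|\psi f|=|f|$ for all $f$. Since $\psi$ is a bijection, $|\varphi f|=|f|$ for all $f$. But if $f$ is true at just one point $(x,x)$, then $|\varphi f|=3$. This contradiction proves Theorem~\ref{thm-syn}.\hfill$\square$

\section{Proof of the semantic incompleteness theorem}\label{sec-sem}

Cardinalities of types are computable, so validity is $\Pi^0_1$. For hardness we use two-head automata, as \cite{LPP70} did for program schemes.

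A \defn{two-head automaton} has a finite set $Q$ of states and reads an infinite word over a finite alphabet $I$. It starts in a state $q_0$ with both heads on the first letter. The state and the two letters under the heads determine the next state and which heads, if any, advance. There is one accepting state, in which nothing changes any more.

It is $\Sigma^0_1$-hard to decide whether such an automaton accepts some word. Indeed, given an instance $(\alpha_i,\beta_i)$ of Post's correspondence problem, an automaton can check that its input begins with $i_1\cdots i_k\#$ for a solution $i_1\cdots i_k$, $k\geq1$. One head spells out the $\alpha_i$, the other spells out the $\beta_i$, and the results are compared letter by letter.

Fix an automaton, and let $V=Q\times X\times X$ be the type of configurations. Variables $g:X^X$, $h:I^X$ and $x:X$ describe the word $h(x)\,h(gx)\,h(g^2x)\cdots$. They give a definable step function $s:V\to V$, in which a head advances by applying $g$, and an initial configuration $v_0=(q_0,x,x)$. Every finite word is a prefix of a word described in this way with $X$ finite. So the automaton accepts some word exactly when, for some finite $X$ and some $g,h,x$, the run $v_0,sv_0,s^2v_0,\ldots$ reaches an accepting configuration.

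For $\sigma:\two^V$ put
\[
W=\Pp{v}{V}\big([\sigma v=\sigma(sv)]\,\two\;\times\;[v\text{ is accepting and }\sigma v]\,\two\big),
\]
and consider the closed types
\[
A=\Sigma g,h,x,\sigma.\;W\times[\sigma v_0]\,\two,\qquad\qquad
B=\Sigma g,h,x,\sigma.\;W\times[\neg\sigma v_0]\,\two.
\]
Let $\varepsilon_v$ be $1$ if $\sigma v$ is true and $-1$ otherwise. For finite $X$, the difference $|A|-|B|$ is the sum over $g,h,x$ of
\begin{equation}\label{eq-ising}
\sum_{\varepsilon\in\{\pm1\}^V}\varepsilon_{v_0}
\prod_{v\in V}\frac{3+\varepsilon_v\varepsilon_{sv}}{2}
\prod_{v\text{ accepting}}\frac{3+\varepsilon_v}{2}.
\end{equation}
We determine its sign by the usual argument for Griffiths' inequality in the Ising model \cite{Gri67}.
\begin{itemize}
\item Suppose the run from $v_0$ does not accept. Let $J$ be the set of configurations whose runs do not accept. Then $v\in J$ if and only if $sv\in J$, and $J$ contains $v_0$ but no accepting configuration. Negating $\varepsilon$ on $J$ negates the summand. So (\ref{eq-ising}) is zero.
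\item Suppose the run $v_0,\ldots,v_k$ first accepts at $v_k$. Expand the products. Each term is a positive multiple of a product of the $\varepsilon_v$. Its sum over $\varepsilon$ is positive if all exponents are even, and zero otherwise. One term is a multiple of $\varepsilon_{v_0}(\varepsilon_{v_0}\varepsilon_{v_1})\cdots(\varepsilon_{v_{k-1}}\varepsilon_{v_k})\varepsilon_{v_k}$. So (\ref{eq-ising}) is positive.
\end{itemize}
Hence $A=B$ is valid if and only if the automaton accepts no word, and validity is $\Pi^0_1$-complete. In particular it is not recursively enumerable, whereas definability is. This proves Theorem~\ref{thm-sem}.\hfill$\square$

\paragraph{An explicit example.}
With $g:X^X$, $p:\two^X$ and $x,y:X$, the equation
\[
\Sigma g,p,x,y.\;[px=p(gx)]\,\two\quad=\quad\Sigma g,p,x,y.\;[px=py]\,\two
\]
is valid: exchange $y$ with the value of $g$ at $x$. To see that it is not definable, interpret it in the presheaf category of sets with an idempotent $e$. Take $X=\{a,a',b\}$, where $e$ fixes $a$ and $b$, and $ea'=a$. There are $2$ global elements of $X$, $4$ equivariant maps $p$ and $6$ equivariant maps $g$, so $96$ tuples in all. Of the $12$ pairs $(g,x)$, exactly $7$ have $gx=x$. The left side has $96+2(7\cdot4+5\cdot2)=172$ global elements, and the right side has $96+6(2\cdot4+2\cdot2)=168$.

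\section{Alternative forms of the conjecture}

\paragraph{Uniform bijections.}
One might ask for completeness only when the bijections between the two sides are natural, or otherwise uniform in the atoms. Theorem~\ref{thm-syn} refutes this for every notion of uniformity that definable isomorphisms satisfy.

\paragraph{Coherence.}
The strong form of the syntactic half in \cite{Alt26} asks for a bijection between definable isomorphisms and derivations modulo suitable equations. No choice of equations achieves this. By Lemma~\ref{lem-isometry}, the automorphism $\varphi$ of $\two^{X\times X}$ is not the meaning of any derivation.

\paragraph{Other equalities.}
Theorem~\ref{thm-sem} does not depend on the choice of $\equiv$ or of basic isomorphisms, provided they are sound and recursively enumerable. Theorem~\ref{thm-syn} holds for any weaker equality that still makes $\varphi$ an involution. Our proof of Theorem~\ref{thm-complete} uses reasoning by cases, as does our derivation of distributivity, and we make no claim for a theory without it.

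\section*{Appendix: Independence of monomials and logarithms}

We prove Lemmas~\ref{lem-lin} and~\ref{lem-log} from the following case of Ax's theorem \cite[Theorem~3]{Ax71}.
\begin{quote}\itshape
Let $y_1,\ldots,y_N$ be real analytic functions on $(0,\infty)^n$, linearly independent over $\QQ$ modulo constants. Then $\RR(y_1,\ldots,y_N,e^{y_1},\ldots,e^{y_N})$ has transcendence degree at least $N+\operatorname{rank}(\partial y_i/\partial x_j)$ over $\RR$.
\end{quote}
Every constant in $\GG$ is rational, as one sees by evaluating at $(1,\ldots,1)$.

A \defn{chain} is a finite sequence $\tau_1,\tau_2,\ldots$ in $\MM$ with $\tau_i=x_i$ for $i\leq n$, and $\tau_j=s_j^{m_j}$ for $j>n$. Here, writing $\MM_j$ for the monoid generated by $\tau_1,\ldots,\tau_j$, we require that $s_j$ is a sum of elements of $\MM_{j-1}$ and that $m_j\in\MM_{j-1}\setminus\{1\}$. Every finite subset of $\MM$ lies in some $\MM_j$ of some chain. Let $\UU_j$ be the group generated by $\MM_j$, and $\GG_j$ the group generated by the sums of elements of $\MM_j$. It suffices to prove the following, by simultaneous induction on $j\geq n$.
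\begin{itemize}
\item[(a$_j$)] $\UU_j$ is linearly independent over $\RR$. Thus $\ell$ is defined on $\GG_j$, and its kernel $\TT_j$ contains $\QQ_{>0}$.
\item[(b$_j$)] Lemma~\ref{lem-log} holds for $\TT_j$ and $\QQ[\UU_j]$.
\end{itemize}
Assume both below $j$. For $n<i\leq j$ put $t_i=s_i/\ell(s_i)\in\TT_{i-1}$. Then $\log\tau_i=m_i\log\ell(s_i)+m_i\log t_i$, with $\ell(s_i)\in\MM_{i-1}$. Substituting repeatedly, we find that for $j>n$ every $u\in\UU_j$ satisfies
\begin{equation}\label{eq-log}
\log u=\sum_{i\leq n}\lambda_i\log x_i+\sum_{n<i\leq j}\mu_i\log t_i,
\qquad\lambda_i\in\ZZ[\MM_{j-1}],\quad\mu_i\in I,
\end{equation}
where $I$ is the integer span of $\MM_{j-1}\setminus\{1\}$, an ideal of $\ZZ[\MM_{j-1}]$. For $j=n$ the same holds with integers $\lambda_i$.

\begin{lemma}\label{lem-ax}
Let $H$ be a finitely generated subgroup of\/ $\GG_j$ that contains the $t_i$ and satisfies $\UU_j\cap\QQ_{>0}H=\{1\}$. Let $u_1,\ldots,u_s$ be a basis of\/ $\UU_j$, and let $p_1,\ldots,p_k\in H$ be multiplicatively independent modulo $\QQ_{>0}$. Then the $u_i$, the $\log x_i$ and the $\log p_i$ are algebraically independent over $\RR$.
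\end{lemma}
\begin{proof}
We may assume that the family $p_1,\ldots,p_k$ is maximal. Then each $\log t_i$ is a constant plus a rational combination of the $\log p_i$. Since constants in $\GG$ are rational, the hypotheses make the $s+k$ functions $\log u_i$, $\log p_i$ linearly independent over $\QQ$ modulo constants. Their span contains every $\log x_i$, so their Jacobian has rank $n$. By Ax's theorem, $\RR(u,p,\log u,\log p)$ has transcendence degree at least $s+k+n$. By (\ref{eq-log}), and because $\GG_j\subseteq\RR(u)$, this field is generated by the $s+n+k$ functions in the statement.
\end{proof}

\noindent
\emph{Induction step for} (a$_j$). The case $j=n$ is clear, so let $j>n$. We claim that $\UU_j\cap\TT_{j-1}=\{1\}$. Let $u$ be in the intersection, and let $q_1,\ldots,q_r$ be a basis of the group generated by $u$ and the $t_i$. Then $\log u=\sum_k c_k\log q_k$ with $c_k\in\ZZ$. Rewriting (\ref{eq-log}) in this basis gives a second expression for $\log u$, in which each $\log q_k$ has its coefficient in $I$. By (b$_{j-1}$) the two expressions have the same coefficients, and by (a$_{j-1}$) we have $\ZZ\cap I=\{0\}$. So $u=1$. Lemma~\ref{lem-ax} now applies to the group generated by the $t_i$. Hence a basis of $\UU_j$ is algebraically independent, which gives (a$_j$).

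\medskip\noindent
\emph{Induction step for} (b$_j$). Let $q_1,\ldots,q_r\in\TT_j$ be multiplicatively independent. In the group they generate, choose a basis $c_1,\ldots,c_h$ of the subgroup of rationals, and extend it by $p_1,\ldots,p_k$ to a maximal independent family. The $p_i$ are then independent modulo $\QQ_{>0}$. The logarithms of this family form another basis of the rational span of the $\log q_i$. So it suffices to consider a relation
\[
\sum_i\lambda_i\log x_i+\sum_i\mu_i\log p_i+\sum_i\kappa_i\log c_i=0
\]
with coefficients in $\QQ[\UU_j]$. Since $\UU_j\cap\TT_j=\{1\}$, Lemma~\ref{lem-ax} applies to the group generated by the $q_i$ and $t_i$. It shows that all $\lambda_i$ and $\mu_i$ vanish. By (a$_j$) we may compare coefficients of each element of $\UU_j$ in what remains. As the $\log c_i$ are linearly independent over $\QQ$, all $\kappa_i$ vanish too.\hfill$\square$

\end{document}
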